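\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vt}{V_{\rm tor}}
\title{Hyper-K\"ahler compactification of twisted intermediate Jacobian fibrations: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Voisin constructed a hyper-K\"ahler compactification of the twisted intermediate Jacobian fibration of a general cubic fourfold. We show that for a smooth cubic her formula gives a hyper-K\"ahler manifold exactly outside the Hassett divisor $\mathcal C_{12}$, and we determine the subfields of $\C$ over which some hyper-K\"ahler compactification exists. We also prove a converse. A family of torsors under intermediate Jacobians of cubic threefolds has a hyper-K\"ahler compactification if and only if it is obtained from a cubic fourfold with at worst ADE singularities by twisting with a rational primitive cohomology class.
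\end{abstract}

\section{Introduction}

Lagrangian families of abelian varieties are easy to produce, but few of them are open subsets of compact hyper-K\"ahler manifolds. Cubic fourfolds provide some that are. Let $X\subset\PP^5$ be a cubic fourfold with isolated singularities, so that the open set $U\subset B:=(\PP^5)^\vee$ of smooth hyperplane sections is not empty. The intermediate Jacobians of these sections form a Lagrangian fibration $\J_U\to U$ \cite{DM}, which was compactified for general $X$ in \cite{LSV}. The $1$-cycles of degree $1$ on the same sections, modulo rational equivalence, form a torsor $\J_U^T$ under $\J_U$.

\begin{theo}[Voisin \cite{Vo}]\label{voisin}
For general $X$, the family $\J_U^T\to U$ extends to a flat projective fibration $\Jb^T\to B$ whose total space is a hyper-K\"ahler manifold.
\end{theo}

Voisin first builds an extension $\pi:\J^T_{U_1}\to U_1$ over the set $j:U_1\hookrightarrow B$ of sections with at most one node, and then puts
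\begin{equation}\label{proj}
\Jb^T={\rm Proj}\,\bigoplus_{m\geq0} j_*\pi_*\OO(m\Theta^T).
\end{equation}
We take for $\Theta^T$ the closure of the pull-back of the theta divisor by $z\mapsto 3z-h^2$, where $h$ is the hyperplane class. Formula (\ref{proj}) then makes sense for every smooth $X$ and involves no choice.

By a {\it hyper-K\"ahler compactification} of a family $P\to S$ we mean a flat morphism $M\to Z$ of projective varieties, with $M$ smooth and hyper-K\"ahler, which is isomorphic to $P\to S$ over dense open subsets of $Z$ and $S$. We say that $X$ is {\it ADE} if it is smooth or has only ADE singularities.

The strongest known extension of Theorem \ref{voisin} is due to Sacc\`a. She proves that $\J_U$ and $\J_U^T$ have hyper-K\"ahler compactifications over $B$, of OG10 type, whenever $X$ is ADE \cite[Theorem 1.6, Remarks 1.14 and 1.16, Proposition 1.17]{Sa}; see \cite{LPZ} for a modular approach. These compactifications depend on choices in a minimal model program, and need not be given by (\ref{proj}). The Prym construction underlying \cite{LSV} and \cite{Vo} is known to work outside three divisors in moduli \cite{DuM}, \cite{MV2}. Two of them are the Hassett divisors $\mathcal C_8$ and $\mathcal C_{12}$, corresponding to planes and cubic scrolls, where compactifications with irreducible fibers are obstructed \cite{Br}, \cite{MV}.

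Our first result replaces these sufficient conditions by necessary and sufficient ones. For $X$ smooth, let $\Lambda=H^4(X,\Z)_{prim}$. If $X$ is defined over a field $k\subset\C$, the group ${\rm Gal}(\bar k/k)$ acts through a finite quotient on the Hodge classes of $\Lambda$, since they are algebraic.

\begin{theo}\label{main1}
Let $X$ be a cubic fourfold with isolated singularities, defined over $k\subset\C$.

(1) $\J^T_U$ has a hyper-K\"ahler compactification over $\C$ if and only if $X$ is ADE.

(2) If $X$ is smooth, (\ref{proj}) is a projective variety, flat over $B$. It is a hyper-K\"ahler manifold if $X\notin\mathcal C_{12}$, and it is singular if $X\in\mathcal C_{12}$.

(3) If $X$ is smooth, $\J_U^T$ has a hyper-K\"ahler compactification defined over $k$ if and only if there is no Hodge class $y\in\Lambda$ with $y^2=4$ whose Galois conjugates add up to $0$.
\end{theo}

The twist makes a real difference in (2). For a general cubic containing a plane, $\J_U^T$ and $\J_U$ are isomorphic, and yet $\Jb^T$ is smooth while its untwisted analogue is singular (Theorem \ref{walls}). By (3), Sacc\`a's theorem fails over $\Q$ and over $\mathbb R$, already for the Fermat cubic (Remark \ref{fermat}).

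Our second result says which other families can take the place of $\J_U^T$. For $X$ ADE, each class $\alpha\in H^4(X,\Q)_{prim}$ defines a torsor $\J_U^\alpha$ under $\J_U$, and $\J_U^T$ is one of them (Section \ref{sectwist}).

\begin{theo}\label{main2}
Let $P\to S$ be a smooth projective family over an irreducible complex variety, with a relatively ample line bundle. Assume that its fibers are isomorphic to intermediate Jacobians of smooth cubic threefolds, polarized by a multiple of the theta divisor. The following are equivalent.

(i) $P\to S$ has a hyper-K\"ahler compactification.

(ii) $P\to S$ is isomorphic over dense open subsets to $\J_U^\alpha\to U$, for an ADE cubic fourfold $X$ and a class $\alpha\in H^4(X,\Q)_{prim}$.

The compactifications are then of OG10 type.
\end{theo}

Nothing is assumed here about the singular fibers, the Betti numbers or the deformation type. The implication (ii)$\Rightarrow$(i) combines Sacc\`a's theorem with the regluing construction of \cite{Mar}, \cite{AR}, \cite{Ab}; for smooth $X$, the twists which are locally trivial on all of $B$ were computed in \cite{DMS}. The substance of the theorem is (i)$\Rightarrow$(ii). For manifolds already known to be of OG10 type, with the period of a sufficiently general cubic, a statement of this kind is proved in \cite{HS}. Deformation types of Lagrangian fibrations are also studied, by way of Radon transforms, in the recent report \cite{JS}, which we do not use. For the analogous question on Jacobians of curves, see \cite{Hur}, \cite{Saw}.

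Section \ref{secprel} contains preliminaries and the proof of Theorem \ref{main1}(1). The twists are constructed in Section \ref{sectwist}, and Theorem \ref{main1} is completed in Section \ref{secdescent}. Section \ref{secrecover} proves Theorem \ref{main2}.

\section{Lagrangian fibrations and singular cubic fourfolds}\label{secprel}

\subsection{Lagrangian fibrations}

Let $\pi:M\to Z$ be a hyper-K\"ahler compactification of a family of abelian fivefolds, and let $\sigma$ be the symplectic form. We use the following results.

(F1) Every subvariety of a fiber is isotropic, $Z\cong\PP^5$, and $\sigma$ together with a polarization gives an isomorphism $\Omega_Z\cong R^1\pi_*\OO_M$ \cite{Mat}, \cite{Hw}.

(F2) $\pi$ has local sections at the general point of every prime divisor of $Z$ \cite[Theorem 1.1]{KOS}, \cite{KV}.

(F3) The moduli map of the smooth fibers is constant or generically finite \cite{Ba}.

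A holomorphic form on a smooth variety is {\it extendable} if it extends to a smooth projective compactification. By taking traces, one sees that this can be tested on a generically finite cover.

An {\it integrable system} on a manifold $S$ is a local system $V\subset\Omega_S$ of lattices of closed forms, with a skew form making $A=\Omega_S/V$ a family of principally polarized abelian varieties. Let $\sigma_A$ be the symplectic form induced by that of the cotangent bundle. In our situation, the periods of $\sigma$ define such a system on an open set $S\subset Z$, and $M_S$ is a torsor of finite order under $A$. So there is a finite \'etale map
$$\psi:M_S\to A,\qquad \psi(x+a)=\psi(x)+na.$$
The form $\psi^*\sigma_A-n\sigma$ comes from $S$. Restriction to $\psi^{-1}(0)$ shows that it is extendable, hence zero as $Z\cong\PP^5$. Thus $\psi^*\sigma_A=n\sigma$, and {\it $\sigma_A$ is extendable}.

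The preimage under $\psi$ of the torsion points is a local system $\T$ of torsors under $\Vt:=V\otimes\Q/\Z$, and it determines $M_S$.

\begin{lemm}\label{fixed}
A small loop around any prime divisor $D\subset Z$ has a fixed point on $\T$.
\end{lemm}
\begin{proof}
Let $K$ be the fraction field of the strict henselization of $\OO_{Z,D}$. By (F2) there is $x\in M(K)$. The identity component of the N\'eron model gives a divisible subgroup of finite index in $A(K)$. Hence $m\psi(x)=mna$ for some $m>0$ and $a\in A(K)$, and $x-a$ is a $K$-point of $\T$.
\end{proof}

For an algebraic integrable system, integrating $(\sigma_A\wedge\bar\sigma_A)^5$ along the fibers gives a volume form on $S$. Let $D=\{t=0\}$ be a prime divisor in a normal variety containing $S$. By semistable reduction, the density of this form near a general point of $D$ is comparable to
$$|t|^{2a(D)-2}\,\bigl|\log|t|\bigr|^b$$
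with $a(D)\in\Q$ and $b\geq0$. The number $a(D)$ is an integer if the local monodromy is unipotent. Under a finite base change it is multiplied by the ramification index. For the system coming from $M$ and $D\subset Z$, we have
\begin{equation}\label{expo}
0<a(D)\leq 1,
\end{equation}
because the volume form of $M$ is integrable near the fibers over $D$, while its quotient by $|t|^2$ is not.

The next lemma is a relative version of an argument in \cite[Theorem 1.6]{Sa}.

\begin{lemm}\label{smooth}
Let $N\to S$ be a projective morphism of quasiprojective varieties, with $(N,\sigma)$ smooth symplectic. Let $N'$ be a quasiprojective $\Q$-factorial terminal variety over $S$, birational to $N$ over $S$. If $\sigma$ is nondegenerate on $N'_{reg}$, then $N'$ is smooth.
\end{lemm}
\begin{proof}
By \cite{BCHM}, $N'$ is open in a $\Q$-factorial terminal variety $\overline N$ projective over $S$. The top power of $\sigma$ gives an effective canonical divisor disjoint from $N'$. As $N$ is a good minimal model of $\overline N$ over $S$, a minimal model program with scaling terminates \cite[Corollary 2.9]{HX}, and it does not affect $N'$. Its result is connected to $N$ by flops. Flops of $\Q$-factorial terminal symplectic varieties preserve smoothness \cite[Corollary 31]{Na}.
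\end{proof}

\subsection{Singular cubic fourfolds}

Let $X$ have isolated singularities. We write $X^*$ for its smooth locus, $u:\mathcal Y_U\to U$ for the family of smooth sections, and $V=R^3u_*\Z$.

\begin{prop}\label{ade}
If $\J_U$ has a nonzero extendable $2$-form vanishing on the fibers, then $X$ is ADE.
\end{prop}
\begin{proof}
The form gives a nonzero class of weight $2$ and type $(2,0)$ in $H^2(\J_U)$. It cannot come from the rational variety $U$, so $H^1(U,V_\Q)$ has a nonzero part of weight $4$ and type $(3,1)$. In particular $X$ is not a cone, since for a cone $U=\mathbb A^5$.

Let $o=(1:0:\dots:0)$ be a singular point. Then $X=\{x_0q+c=0\}$ with $q\neq0$, and $X$ is rational. The Leray spectral sequence of $u$ degenerates, and $\mathcal Y_U$ is open in a projective bundle over $X^*$. Therefore $W_4H^4(X^*)$, and dually ${\rm Gr}^W_4H^4(X)$, has a nonzero $(3,1)$-part.

Let $\Sigma=\{q=c=0\}\subset\PP^4$. Projection from $o$ decomposes $X\setminus o$ into a line bundle over $\Sigma$ and a copy of $\PP^4\setminus\{q=0\}$. The cohomology of the latter is of Tate type. Hence some component of $\Sigma$ has a resolution $\nu:\widetilde\Sigma\to\Sigma$ with $p_g>0$. As $H^0(\OO_\Sigma)=\C$, the inclusion $\nu_*\omega_{\widetilde\Sigma}\subset\omega_\Sigma=\OO_\Sigma$ is an equality. So $\Sigma$ is integral, with only rational double points. It follows that $q$ has rank at least $3$. It also follows that ${\rm Bl}_oX={\rm Bl}_\Sigma\PP^4$ has only ADE singularities, since these are double suspensions of the singularities of $\Sigma$.

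If $q$ has rank at least $4$, the point $o$ is of type $A$. Otherwise it has a local equation $w_1^2+w_2^2+w_3^2+g(x,y)$ with ${\rm mult}\,g\geq3$, and blowing up replaces $g$ by $g(xy,y)/y^2$. As the result is ADE, $g$ has multiplicity $3$ and its strict transform has no triple point. Thus $g$ is a simple singularity \cite[II.8]{BHPV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
If a compactification exists, Proposition \ref{ade} applies to $\sigma_A$. The converse is Sacc\`a's theorem.
\end{proof}

Let now $X$ be ADE. The hypersurface $B\setminus U$ is the union of the dual variety and of the hyperplanes $o^\perp$, $o\in{\rm Sing}\,X$. At a general point of a component, the section $Y_0$ has one singular point. It is of type $A_2$ if the component is $o^\perp$ with $o$ of type $D$ or $E$. Otherwise it is a node, and the local monodromy is unipotent. In both cases the vanishing cycles span a primitive sublattice, so the degree gives an isomorphism
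\begin{equation}\label{h4}
H^4(Y_0,\Z)\cong\Z .
\end{equation}

\section{The twisted intermediate Jacobian fibrations}\label{sectwist}

In this section $X$ is ADE. It is a rational homology manifold, so $H^4(X,\Q)=H^4(X^*,\Q)$. A class $\alpha\in H^4(X,\Q)$ with $\alpha\cdot h^2=0$ vanishes on the fibers of $u$, hence defines a Leray class $c_\alpha\in H^1(U,V_\Q)$. Let $\bar c_\alpha$ be its image in $H^1(U,\Vt)$.

Represent $c_\alpha$ by a cocycle with values in $\frac1nV$, and reglue $\J_U$ by the corresponding translations. We get a torsor $\J_U^\alpha$, which depends only on $\bar c_\alpha$. Multiplication by $n$ glues to a finite \'etale map $\psi:\J_U^\alpha\to\J_U$, which makes $\J^\alpha_U$ algebraic.

By duality and the Lefschetz theorem, $H^4(X^*,\Z)=H_4(X,\Z)$ contains a class $\xi$ of degree $1$. Put
$$\alpha_T=\xi-h^2/3 .$$
As $U$ is Stein, $H^4(\mathcal Y_U,\OO)$ and $H^3(\mathcal Y_U,\Omega^1)$ vanish, so $\xi$ lifts to the analytic Deligne cohomology of $\mathcal Y_U$. This gives a holomorphic section $z$ of $\J_U^T$, and the normal function $3z-h^2$ has class $3c_{\alpha_T}$. Therefore, up to a sign which plays no role, $\J_U^T=\J_U^{\alpha_T}$ with $\psi(z)=3z-h^2$.

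\begin{prop}\label{twist}
(1) Every class $c\in H^1(U,\Vt)$ which vanishes on the small loops around the components of $B\setminus U$ is of the form $\bar c_\alpha$.

(2) Every $\J_U^\alpha\to U$ extends to a hyper-K\"ahler compactification $M\to B$ of OG10 type.
\end{prop}

Let $L\subset B$ be a general line, $L^\circ=L\cap U$, and $\Sigma$ the smooth cubic surface which is the base locus of this pencil. With coefficients in $\Q/\Z$, consider the restriction map
$$\rho:H^4({\rm Bl}_\Sigma X^*)=H^4(X^*)\oplus H^2(\Sigma)\longrightarrow H^4(\mathcal Y_{L^\circ}).$$
The classes in the target which vanish on the fibers form the group $H^1(L^\circ,\Vt)$.

\begin{lemm}\label{pencil}
(a) The map $H^4(X,\Q)\to H^4(X^*,\Q/\Z)$ is surjective.

(b) The kernel of $\rho$ is $(\Q/\Z)\cdot(h^2,-h)$.

(c) The image of $\rho$ contains every class of $H^1(L^\circ,\Vt)$ which vanishes on small loops around the punctures.
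\end{lemm}
\begin{proof}
(a) By the Lefschetz theorem, $H^5(X^*,\Z)=H_3(X,\Z)=0$.

(b) The kernel is generated by the images of the groups $H_4(Y_0,\Q/\Z)$ of the singular fibers. By (\ref{h4}), these consist of the multiples of a hyperplane section of $Y_0$, whose class is $(h^2,-h)$.

(c) Such a class vanishes on the preimages of the punctured discs, so it extends by Mayer--Vietoris.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
(1) Restriction to $L^\circ$ is injective on $H^1$, because $\pi_1(L^\circ)$ surjects onto $\pi_1(U)$. By the lemma, $c_{|L^\circ}=\rho(\alpha,\beta)$ for rational classes $\alpha,\beta$ with $\alpha\cdot h^2+\beta\cdot h\in\Z$. Add to $\beta$ an integral multiple of a line, and then to $(\alpha,\beta)$ a rational multiple of $(h^2,-h)$, so that both classes become primitive. Replacing $c$ by $c-\bar c_\alpha$, we may assume $c_{|L^\circ}=\rho(0,\beta)$.

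Let $L$ vary. As $c$ is defined on $U$, the class $\rho(0,\beta)$ is monodromy invariant. The monodromy on $H^2(\Sigma)$ is the Weyl group of $E_6$, as is already the case for the sections of one smooth cubic threefold. Hence $\rho(0,(\beta\cdot r)r)=0$ for every root $r$, and by (b),
$$(\beta\cdot r)\,r\in H^2(\Sigma,\Z)+\Q h .$$
Pairing with a root $r'$ such that $r\cdot r'=1$ gives $\beta\cdot r\in\Z$. So $\beta$ lies in the dual of the root lattice, that is, $\beta\equiv mh/3$ modulo $H^2(\Sigma,\Z)$ for an integer $m$. Then $\rho(0,\beta)=\rho(mh^2/3,0)$, and $c=\bar c_{-m\alpha_T}$.

(2) Let $\pi_0:J\to B$ be one of Sacc\`a's compactifications of $\J_U$, and identify $V$ with $R^1\pi_{0*}\Z$ over $U$. The class $c_\alpha$ has lowest weight, so it is the Leray class of an element of $H^2(J,\Q)$ vanishing on the smooth fibers. Write this element as $\alpha'+\alpha''$, with $\alpha'$ transcendental and $\alpha''$ algebraic.

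By strictness of weights, a class on $J$ vanishes on a fiber as soon as it vanishes on a resolution of that fiber. So by (F1), the classes vanishing on all fibers form a Hodge substructure containing $\sigma$, and hence containing $\alpha'$. Thus $\alpha'$ defines a class in $H^1(B,R^1\pi_{0*}\Q)$.

It follows that $\alpha''$ vanishes on the smooth fibers. A multiple $n\alpha''$ defines an algebraic section $s$ of ${\rm Pic}^0(\J_U/U)=\J_U$. The finite torsor attached to $\alpha''$ is $\{x: nx=\pm s\}\subset\J_U$, and it induces the trivial torsor under $\J_U$. It is therefore enough to twist by $\alpha'$.

Represent $\alpha'$ by a cocycle $c_{ij}$ with values in $\frac1nR^1\pi_{0*}\Z$. By (F1) the $c_{ij}$ can be viewed as closed holomorphic $1$-forms on open subsets of $B$. Their Hamiltonian flows at time $1$ are automorphisms $\phi_{ij}$ of $J$ over these subsets, with $\phi_{ij}^n=1$. Let $\pi:M\to B$ be obtained by regluing with the $\phi_{ij}$. The cocycles $tc_{ij}$, $t\in\C$, connect $J$ to $M$ through degenerate twistor deformations \cite{AR}, all of which are hyper-K\"ahler \cite{SV}.

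To see that $M$ is projective (cf.\ \cite{Ab}), let $\mathcal L$ be ample on $J$. For the flow $\phi$ of a $1$-form $c$, the class of $\phi^*\mathcal L\otimes\mathcal L^{-1}$ in $R^1\pi_{0*}\OO^*$ is the exponential of the image of $c$ in $R^1\pi_{0*}\OO$, so it is additive in $c$. Hence $\mathcal L^n$ defines a global section of $R^1\pi_*\OO_M^*$. As $H^2(B,\OO^*)=0$, it comes from a line bundle, which is relatively ample. Finally, multiplication by $n$ glues to a meromorphic, hence rational, map $M\dashrightarrow J$. So $M_U=\J_U^\alpha$ as algebraic varieties.
\end{proof}

\section{Smoothness and descent}\label{secdescent}

In this section $X$ is smooth. The lattice $\Lambda$ has discriminant $3$, and $\alpha_T$ generates $\Lambda^*/\Lambda$. We call {\it short} the Hodge classes $y\in\Lambda^*$ with $y^2=4$ or $y^2=8/3$. They are finite in number. Those of square $4$ lie in $\Lambda$ and exist exactly when $X\in\mathcal C_{12}$. Those of square $8/3$ do not lie in $\Lambda$ and exist exactly when $X\in\mathcal C_8$. There is no Hodge class of square $2$ or $2/3$ in $\Lambda^*$ \cite{Ha}, \cite{VoT}.

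Let $\pi:M\to B$ be the compactification of $\J_U^\alpha$ constructed above. Over $U_1$ it is locally isomorphic to $J$, whose fibers there are integral. So every vertical prime divisor of $M$ is a pull-back. Let $\Theta^\alpha\subset M$ be the closure of $\psi^*\Theta$, where $\Theta\subset\J_U$ is the canonical symmetric theta divisor, and put
$$\Jb^\alpha={\rm Proj}\,\bigoplus_{m\geq0}\pi_*\OO_M(m\Theta^\alpha).$$
This depends on $M$ only in codimension $1$. In particular $\Jb^{\alpha_T}$ is the variety (\ref{proj}).

\begin{theo}\label{walls}
$\Jb^\alpha$ is a projective variety, flat over $B$ and extending $\J^\alpha_U$. It is a hyper-K\"ahler manifold if $\alpha\cdot y\notin\Z$ for every short class $y$, and it is singular otherwise. Every hyper-K\"ahler compactification of $\J_U^\alpha$ over $B$ is $\Jb^{\alpha+x}$ for some rational primitive Hodge class $x$.
\end{theo}

Let $q$ be the Beauville--Bogomolov form and $f=\pi^*\OO(1)$. We rely on the following theorem of Mongardi and Onorati \cite{MO}, who also apply it to the uniqueness of compactifications. On a projective manifold of OG10 type, call {\it wall class} a primitive class $w\in{\rm NS}$ such that either $q(w)\in\{-2,-4\}$, or $w$ has divisibility $3$ and $q(w)\in\{-6,-24\}$. Then the ample cone is a connected component of the complement of the hyperplanes $w^\perp$ in the positive cone.

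\begin{lemm}\label{lattice}
There is an orthogonal decomposition $H^2(M,\Z)=\langle\theta,f\rangle\oplus\Lambda$, with $q(f)=0$, $q(\theta,f)=1$ and $q(x)=-x^2$ on $\Lambda$, which has the following properties.

(a) The isomorphism $f^\perp/f\cong\Lambda$ is compatible, up to sign, with the Leray maps to $H^1(U,V_\Q)$. In particular it respects the Hodge structures.

(b) $[\Theta^\alpha]\equiv n^2(\theta+\alpha)$ modulo $\Q f$.
\end{lemm}
\begin{proof}
For $J$, with $\theta$ the class of $\Theta$, the decomposition and (a) are \cite[Theorem D]{DMS}. Write the regluing cocycle as a coboundary of $\mathcal C^\infty$ sections of $\Omega_B$. Their flows give a diffeomorphism $M\cong J$ over $B$, which is a translation on each smooth fiber. It induces the parallel transport along the deformation above, so it carries the decomposition and (a) to $M$.

Over $U$, we have now written a cocycle representing $c_\alpha$ as $b_i-b_j$, with $b_i$ a $\mathcal C^\infty$ section of $\Omega_U$ (for the part $\alpha''$, one uses local lifts of $s/n$). In the resulting trivialization of $\J^\alpha_U$, the map $\psi$ is $x\mapsto nx+\nu$. Here $\nu$ is the section with local lifts $\pm nb_i$, so its class in $H^1(U,V)$ is $\pm nc_\alpha$. Translation by $\nu$ adds this class to $\theta$, up to sign and modulo $H^2(U)$. Multiplication by $n$ acts by $n^2$ on $\theta$ and by $n$ on $H^1(U,V_\Q)$. As $f^\perp/f$ injects into $H^1(U,V_\Q)$, we get (b) after fixing the sign of the identification.
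\end{proof}

By (a), the wall classes in $f^\perp$ have the form $x+mf$ with $x\in\Lambda$ a Hodge class. Such a class has divisibility $3$ when $x/3\in\Lambda^*$ and $3\mid m$. Thus, up to a factor, the wall classes in $f^\perp$ are exactly the
\begin{equation}\label{wallclass}
y+mf,\qquad y\ \hbox{short},\quad m\in\Z .
\end{equation}

\begin{lemm}\label{model}
Let $\ell\in{\rm NS}(M)_\Q$ satisfy $q(\ell,f)>0$. There is a hyper-K\"ahler compactification $M'\to B$ of $\J_U^\alpha$ on which $\ell$ is relatively semiample. It is relatively ample if and only if no wall class is orthogonal to both $\ell$ and $f$.
\end{lemm}
\begin{proof}
The class $\ell$ is ample on the smooth fibers. Run the minimal model program over $B$ for a small effective $\Q$-divisor proportional to $\ell$ modulo $f$ \cite{BCHM}. It changes nothing over $U$. It contracts no divisor, since vertical divisors are pull-backs. So it consists of flops, and ends with a smooth model $M'$ \cite{Na} on which $\ell$ is relatively semiample.

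For all large $N$, the class $\ell+Nf$ is nef and big on $M'$. If it is not ample, it is orthogonal to a wall class $w$. Since $q(w,\cdot)$ does not change sign on the nef cone, $w$ is then orthogonal to both $\ell$ and $f$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
Lemma \ref{model} for $\ell=\Theta^\alpha$ shows that the algebra is finitely generated, and gives a crepant birational morphism $M'\to\Jb^\alpha$ which is an isomorphism over $U$. The target has rational singularities and is equidimensional over $B$, hence flat. It is smooth exactly when this crepant morphism is an isomorphism, that is, when $\ell$ is relatively ample. The criterion now follows from (\ref{wallclass}) and
$$q(\theta+\alpha,\,y+mf)=m-\alpha\cdot y .$$
Finally, a relatively ample class on any compactification is proportional modulo $f$ to $\theta+\alpha+x$, with $x$ a rational Hodge class. The construction of $M$ involves only the transcendental part of $\alpha$, so this class is proportional to $\Theta^{\alpha+x}$.
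\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2) and (3)]
For $y\in\Lambda^*$, we have $\alpha_T\cdot y\in\Z$ if and only if $y\in\Lambda$. So (2) follows from Theorem \ref{walls}.

For (3), recall that $\J_U^T$ is the relative Albanese torsor of the surfaces of lines, and is thus defined over $k$. Let $N\to B$ be a smooth projective model over $k$. The birational map $N_\C\dashrightarrow M$ extracts no divisor, and contracts exactly the components of the unique effective canonical divisor $K_N$. Hence $\Gamma={\rm Gal}(\bar k/k)$ acts through a finite group on ${\rm NS}(M)$, which is the quotient of ${\rm Pic}\,N_{\bar k}$ by these components.

The classes $f$ and $\Theta^T$ are invariant. The group $({\rm NS}(M)\cap f^\perp)/f$ maps to the group of sections of $\J_U$ by restriction to the fibers, and so do the Hodge classes of $\Lambda$ by the Abel--Jacobi map. Both maps are algebraic, hence $\Gamma$-equivariant. By Lemma \ref{lattice}(a), our identification of these two groups is therefore equivariant. So ${\rm NS}(M)^\Gamma_\Q$ is spanned by $f$, $\theta+\alpha_T$ and the invariant Hodge classes of $\Lambda$.

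By (\ref{wallclass}), some wall class is orthogonal to ${\rm NS}(M)^\Gamma$ if and only if some Hodge class $y\in\Lambda$ of square $4$ is orthogonal to all invariant Hodge classes. As the intersection form on Hodge classes is definite and $\Gamma$-invariant, this means that the conjugates of $y$ add up to $0$.

If there is a hyper-K\"ahler compactification over $k$, it has an invariant ample class, so no such wall class exists. Conversely, suppose that none exists. The hyperplanes orthogonal to the classes (\ref{wallclass}) are locally finite on $\{q(\cdot,f)>0\}$, so this region contains an invariant rational class $\ell$ avoiding them. By Lemma \ref{model}, $\ell+cf$ is ample on some compactification $M'$ for large $c$. A multiple of it lifts to a divisor $D$ on $N$ defined over $k$. For $d\gg0$, the $k$-variety
$${\rm Proj}\,\bigoplus_m H^0(N,m(D+dK_N))$$
becomes $M'$ over $\C$. Its birational map to $N$, and therefore its morphism to $B$, are defined over $k$.
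\end{proof}

\begin{rema}\label{fermat}{\rm
Let $\omega$ be a primitive cube root of unity. On the Fermat cubic, the plane $P=\{x_0+x_1=x_2+\omega x_3=x_4+\omega x_5=0\}$ meets its complex conjugate in one point. So $y=P-\overline P$ has square $4$, and its conjugate is $-y$. Hence $\J_U^T$ has no hyper-K\"ahler compactification over $\mathbb R$. We have not worked out the analogue of criterion (3) for singular ADE cubics.}
\end{rema}

\section{Recovering the cubic fourfold}\label{secrecover}

It remains to prove (i)$\Rightarrow$(ii) in Theorem \ref{main2}. Let $\pi:M\to Z$ be the compactification. A power series computation produces a cubic fourfold and a multivalued map from $Z$ to its dual projective space. The main work is to show that this map is an isomorphism, and it is here that the smoothness of $M$ is needed.

We use the strong Torelli theorem: an isomorphism of polarized intermediate Jacobians of smooth cubic threefolds is induced, up to sign, by an isomorphism of the cubics \cite{Be}, \cite{Zh}. In particular, only $\pm1$ act by scalars on the Lie algebra.

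\subsection{Local charts}

Let $E$ be the space of linear forms in $x_0,\dots,x_4$. Let $X$ have equation
$$F_X=F+x_5F_2+x_5^2F_1+x_5^3F_0,\qquad F_i\in{\rm Sym}^iE,$$
with $Y=\{F=0\}$ smooth. For $\ell\in E$, let $F_\ell$ be the equation of the section $x_5=\ell$. The {\it Donagi--Markman system} of $X$ is the lattice of $1$-forms
$$\dot\ell\longmapsto\int_\gamma{\rm Res}\,\frac{\dot\ell\,\Omega}{F_\ell^2},\qquad \gamma\in H_3(Y,\Z),$$
where $\Omega$ is the standard form on $\PP^4$. Differentiation shows that they are closed. They are iterated residues formed from $\Omega_{\PP^5}/F_X^2$, so the system is defined on all of $U$, up to a constant factor. Rescaling $x_5$ gives every value of this factor.

\begin{lemm}\label{local}
A germ of integrable system whose fibers are the intermediate Jacobians of a family of smooth cubic threefolds is isomorphic to a germ of a Donagi--Markman system. An isomorphism between germs of the systems of $X$ and $X'$ comes from a projective isomorphism $X\cong X'$.
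\end{lemm}
\begin{proof}
Let $J(Y)$ be the central fiber. The tangent space to the base is $H^{2,1}(Y)=E$. A symplectic basis of $V$ has the form $da_i$, $\sum_j\tau_{ij}da_j$, where the $a_i$ are coordinates centered at the base point \cite{DM}. We regard $a$ as a point of $E$. The system is determined by the period matrix $\tau(a)$, which is a Hessian because it is symmetric and the forms are closed.

Let $R$ be the Jacobian ring of $F$, with its isomorphism ${\rm res}:R^5\cong\C$. By \cite{CG}, $\tau$ takes values in a smooth germ whose tangent space consists of the quadratic forms $y\mapsto{\rm res}(Gy^2)$, $G\in R^3$. These are the linear forms on ${\rm Sym}^2E$ which kill the partial derivatives of $F$.

Suppose that two such functions $\tau,\tau'$ agree up to order $j-1$, with $j\geq1$. The term of degree $j$ in $\tau'-\tau$ takes values in this tangent space, and is the Hessian of a form of degree $j+2$. That form therefore kills the Jacobian ideal. By Macaulay duality it equals
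\begin{equation}\label{jet}
a\longmapsto{\rm res}(\Delta\,a^{j+2})\qquad\hbox{for a unique }\Delta\in R^{3-j}.
\end{equation}
In particular it vanishes for $j>3$.

Now let $j\in\{1,2,3\}$, and add a form $\Delta$ to $F_{3-j}$. This adds $\ell^j\Delta$ to $F_\ell$, and changes $a=\ell+O(|\ell|^2)$ only at order $j+1$. So $\tau(a)$ changes by a nonzero constant times the Hessian of (\ref{jet}), plus terms of higher order. Choosing $F_2,F_1,F_0$ in turn, we can match any given $\tau$ up to order $3$, and hence to all orders.

For the second statement, use the Torelli theorem and rescale $x_5$, so that $X$ and $X'$ have the same $F$ and the same function $\tau(a)$. A substitution $x_i\mapsto x_i+c_ix_5$ brings $F_2$ into a fixed complement of the Jacobian ideal. The uniqueness in (\ref{jet}) then gives $F_i=F_i'$ for $i=2,1,0$. The isomorphism preserves the coordinates $a$, so it is now the identity.
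\end{proof}

\subsection{The isotrivial case}

\begin{lemm}\label{iso}
The fibration $\pi$ is not isotrivial.
\end{lemm}
\begin{proof}
Suppose that the smooth fibers are all isomorphic to $J(Y)$, $Y=\{F=0\}$. As in \cite{KLM}, we pass to the normal Galois cover $Z'\to Z$ defined by the monodromy group $G\subset{\rm Aut}(J(Y),\Theta)$. On $Z'\times J(Y)$ we have $\sigma_A=\sum_{i=1}^5\omega_i\wedge dz_i$. The $\omega_i$ are extendable, generically independent $1$-forms, and their span is the representation ${\rm Lie}\,J(Y)$ of $G$.

Let $D'\subset Z'$ be a prime divisor, and let $\mathcal D$ be a divisor above it in the normalization of $M\times_ZZ'$. At a general point, the common kernel of the $\omega_i$ in $T_{\mathcal D}$ is isotropic, hence of dimension at most $5$. So the $\omega_i$ have rank $4$ on $D'$, and the inertia group of $D'$ acts on their span by pseudoreflections.

Let $g\in G$ act on $E=H^{2,1}(Y)$ by a pseudoreflection $r$ with eigenvalue $\zeta\neq1$. By the Torelli theorem, $r$ preserves $F$ up to a scalar. It fixes $F$, since $F$ is irreducible. The corresponding automorphism of $Y$ acts on the forms $\ell\Omega/F^2$ by $\zeta r$, and this must equal $\pm r$. Hence $\zeta=-1$. As $Z$ is simply connected, $G$ is generated by inertia groups. So $G$ fixes $F$, and all its pseudoreflections have order $2$.

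The order of $\omega_1\wedge\dots\wedge\omega_5$ along $D'$ is $a(D')-1$. By (\ref{expo}) it is $0$ if the inertia is trivial. Otherwise it is at most $1$, and it is even because the form is anti-invariant. So $Z'$ has trivial canonical class, canonical singularities and a generically finite Albanese map. This map is birational by \cite{Ka} and crepant, hence $Z'$ is an abelian variety.

The group $G$ acts on $Z'$ without translations, with quotient $\PP^5$. By \cite[Theorem 1.1]{AL2} it has a fixed point. By \cite[Theorem 1.1]{AL1} it is then either $\mu_m^5\rtimes\mathfrak S_5$ with $m\geq2$, or $\mathfrak S_6$ in its standard representation. In the first case $m=2$, and $-1\in G$ does not fix $F$. In the second case $F$ is the Segre cubic, which is singular.
\end{proof}

\subsection{The developing map}

Shrink $S\subset Z$ so that Lemma \ref{local} applies at each point. Then $S$ has charts with values in the Donagi--Markman system of one cubic $X$, and two charts differ by an automorphism of $X$ preserving the system. By Lemma \ref{iso} and (F3), the moduli map of the hyperplane sections is generically finite. So ${\rm Aut}\,X$ is finite.

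Analytic continuation gives a connected finite Galois cover $S'\to S$, with group $G\subset{\rm Aut}\,X$, and an equivariant local isomorphism of integrable systems
$$\delta:S'\to U .$$
This map is algebraic, since it commutes with generically finite algebraic maps to $\mathcal A_5$. As $\sigma_A$ is extendable, so is the symplectic form of $\J_U$. By Proposition \ref{ade}, {\it $X$ is ADE}. Let $J\to B$ be a hyper-K\"ahler compactification of $\J_U$, and let $Z'$ be the normalization of $Z$ in $S'$.

\begin{lemm}\label{finite}
The map $\delta$ extends to a finite morphism $Z'\to B$.
\end{lemm}
\begin{proof}
The normalization of $M\times_ZZ'$ has a generically finite rational map to $J$, which preserves the symplectic forms up to a factor. Let $\mathcal D$ be a divisor of this normalization above a prime divisor $D'\subset Z'$. By (F1) for $J$, the general fibers of $\mathcal D\dashrightarrow\delta(D')$ are isotropic. So they have dimension at most $5$, and $\delta(D')$ is a divisor.

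Let $Z''$ be the normalization of $B$ in $\C(S')$. Apply the same argument to the normalization of $J$ in $\C(M\times_ZZ')$. It shows that $Z''\dashrightarrow Z$ contracts no divisor. Thus $Z'$ and $Z''$ are isomorphic in codimension $1$, and so are $Z$ and $Z''/G$. An ample divisor on $Z''/G$ remains ample on $Z\cong\PP^5$. Hence $Z=Z''/G$ and $Z'=Z''$.
\end{proof}

Suppose that $g\in G$, $g\neq1$, fixes a hypersurface of $B$ pointwise. Then $g$ multiplies one coordinate $v$ by some $\zeta$, and it fixes the irreducible form $F_X$. It therefore multiplies the lattice $V$ by $\zeta^{\pm1}$, which forces $\zeta=-1$. So $F_X=v^2\ell+F'$ with $\ell,F'$ independent of $v$, and $\ell\neq0$ because $X$ is not a cone. We call $g$ an {\it Eckardt involution}. Its fixed hypersurface is $e^\perp$, where $e$ is a smooth point of $X$.

\begin{lemm}\label{eckardt}
Two singular points of $X$ are exchanged by at most one Eckardt involution.
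\end{lemm}
\begin{proof}
Two such involutions generate a finite group, which acts trivially on a complement to the span of the two points. In suitable coordinates, their product is ${\rm diag}(\lambda,\lambda^{-1},1,1,1,1)$ and
$$F_X=x_1x_2\,\ell(y)+x_1q_1(y)+x_2q_2(y)+c(y).$$
If $\lambda\neq1$, then $q_1=q_2=0$ and ${\rm Aut}\,X$ is infinite.
\end{proof}

\begin{lemm}\label{branch}
The branch locus of $\delta$ is $o_1^\perp\cup\dots\cup o_r^\perp$, where $0\leq r\leq5$ and the $o_i$ are linearly independent singular points of type $D$ or $E$.
\end{lemm}
\begin{proof}
Let $D'\subset Z'$ be a prime divisor, with images $D_Z$, $D_B$ and ramification indices $e_Z$, $e_B$. Then $e_Z\,a(D_Z)=e_B\,a(D_B)$. Suppose that $D_B$ is not $o^\perp$ for a point of type $D$ or $E$. The monodromy around it is unipotent, so (\ref{expo}) gives $a(D_B)=1$, and then $e_B\leq e_Z$. If $e_Z>1$, the inertia group is generated by an Eckardt involution. It changes the sign of local equations of both $D'$ and $D_B$, so $e_B$ is odd. In all cases $e_B=1$.

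The vanishing lattices of the singular points are definite and mutually orthogonal in a lattice of rank $23$. So at most five points are of type $D$ or $E$. At these points the quadratic part of $F_X$ has rank $3$. We rule out the three possible minimal linear relations among them.

If three are collinear, $X$ is singular along their line.

If four are coplanar with no three collinear, their plane lies in $X$, and $F_X=x_3q_3+x_4q_4+x_5q_5$. On the plane, the $q_i$ span the pencil of conics through the four points, since the singularities are isolated. This pencil has reduced base locus, so the quadratic parts have rank at least $4$.

If five are in general position in a $\PP^3$, this space lies in $X$, because no nonzero cubic form on $\PP^3$ is singular at five such points. Then $X$ is singular along a curve.
\end{proof}

\subsection{The developing map is an isomorphism}

For $p\geq2$, let $W_p$ be the dihedral group generated by the reflections $(s_1,s_2)\mapsto(\zeta s_2,\zeta^{-1}s_1)$, $\zeta^p=1$.

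\begin{lemm}\label{dihedral}
Suppose $\deg\delta>1$. Let $p_i\geq2$ be the ramification index over $o_i^\perp$. After renumbering, there are affine coordinates $t_1,\dots,t_5$ on $B$, with $o_i^\perp=\{t_i=0\}$, such that the following holds.

(a) The exchange of $t_1$ and $t_2$ is an Eckardt involution $\iota$, and $p_1=p_2=:p$.

(b) The cover $\widetilde B=\mathbb A^5$ given by $t_i=s_i^{p_i}$, $i\leq r$, maps to $Z'$. It induces a map $\widetilde B/W_p\to Z$ which is \'etale at the general point of $\{s_1=s_2=0\}$.
\end{lemm}
\begin{proof}
The fundamental group of the complement of the branch locus is $\Z^r/(1,\dots,1)$, so $\delta$ is an abelian cover. Let $z$ be a general point of the nonempty space $\bigcap o_i^\perp$. The local fundamental group at $z$ surjects onto the global one, so $z$ has a single preimage in $Z'$. The stabilizer $G_z$ fixes $\bigcap o_i^\perp$ pointwise. Choose affine coordinates centered at $z$ such that $G_z$ acts monomially on $t_1,\dots,t_r$ and fixes the others.

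Over this chart, $Z'=\widetilde B/H$. Here $H\subset\prod\mu_{p_i}$ contains no pseudoreflection, and contains the element $\eta=(e^{2\pi i/p_1},\dots,e^{2\pi i/p_r})$. The lifts of the elements of $G_z$ to $\widetilde B$ form a monomial group $\widetilde G$, and $\widetilde B/\widetilde G\to Z$ is \'etale at the origin. Since $Z$ is smooth, $\widetilde G$ is generated by pseudoreflections. None of them is diagonal, for it would give an Eckardt involution fixing some $o_i^\perp$ pointwise.

After rescaling, $\widetilde G$ is therefore a product of Shephard--Todd groups $G(m,m,d)$ acting on blocks of coordinates. Since $\eta\in\widetilde G$, the block of $s_1$ has $d\geq2$ and $p_1\mid m$. Let $s_2$ belong to it. The $m$ reflections exchanging the axes of $s_1$ and $s_2$ induce $m/p$ distinct Eckardt involutions exchanging $o_1$ and $o_2$. By Lemma \ref{eckardt}, $m=p$. So the stabilizer of a general point of $\{s_1=s_2=0\}$ is $W_p$.
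\end{proof}

\begin{prop}\label{degree}
One has $\deg\delta=1$.
\end{prop}
\begin{proof}
Suppose not. Let $\tilde b$ be a general point of $\{s_1=s_2=0\}$, with image $b\in B$. Replace $\widetilde B$ by a small $W_p$-invariant affine neighborhood of $\tilde b$. Then $N=M\times_Z(\widetilde B/W_p)$ is smooth and symplectic. We construct a birational model of $N$ which contradicts Lemma \ref{smooth}.

\smallskip
{\it Step 1: the local monodromy.} In suitable coordinates, $\iota$ is $v\mapsto-v$ and
$$F_X=(x_0^2-v^2)y_4+x_0q(y)+c(y),\qquad o_1,o_2=(x_0:v:y)=(1:\pm1:0).$$
Near either point this reads $y_4w+g(y_1,y_2,y_3)$, where $w$ is a local coordinate and $\deg g\leq3$. A singular point of type $D$ or $E$ on a cubic surface is $D_4$, $D_5$ or $E_6$ \cite{BW}.

The hyperplane $b$ is given by a general linear form in $y$, which we may take to be $y_1$. It cuts $\{g=0\}$ in a cuspidal curve, so the section $Y_b$ has $A_2$ points at $o_1$ and $o_2$. It is smooth elsewhere, by Bertini's theorem and because $dF_X=(x_0^2-v^2)dy_4$ on the line $y=0$. Since $2$ is the least Milnor number of a section through $o_i$, the hyperplane $b$ is not a limit of tangent hyperplanes \cite{Te}. So near $b$ the discriminant is $t_1t_2=0$.

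The two vanishing lattices $V_1,V_2$ are unimodular of rank $2$, whence $V=V_0\oplus V_1\oplus V_2$. The loop $\gamma_i$ around $t_i=0$ acts only on $V_i$. It acts there as the monodromy of the pencil of curves $y_1=t$ on $\{g=0\}$, which has Kodaira type $I_0^*$, $I_1^*$ or $IV^*$. Therefore
\begin{equation}\label{det}
\det(\gamma_i-1\,|\,V_i)\in\{3,4\}.
\end{equation}
At a nearby point of its mirror, $\iota$ acts on the Lie algebra of the fiber as a reflection, so $\iota-1$ has rank $2$ on $V$. Since $\iota$ exchanges $V_1$ and $V_2$, it is trivial on $V_0$.

\smallskip
{\it Step 2: a special torsion point.} By Lemma \ref{fixed}, the pull-back of $\T$ is unramified on $\widetilde B\setminus\{s_1s_2=0\}$, because a translation with a fixed point is trivial. So the local orbifold fundamental group $\Pi$ of the quotient of this set by $W_p$ acts on the fiber of $\T$. We have
$$\Pi=\Pi'\rtimes\langle\iota\rangle,\qquad \Pi'=\langle\gamma_1\gamma_2^{-1},\gamma_2^p\rangle=\langle\gamma_1\gamma_2^{-1},\gamma_1^p\rangle .$$
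Decompose this fiber as $\T_0\times\T_1\times\T_2$, with $\T_i$ a torsor under $V_i\otimes\Q/\Z$.

The group $\Pi$ acts on $\T_0$ by translations. As $Z$ is smooth, $\Pi$ is generated by loops around divisors of $Z$, so this action is trivial by Lemma \ref{fixed}. For the same reason $\gamma_2^p$ is trivial on $\T_1$. The element $\gamma_1\gamma_2^{-1}$ has a fixed point on $\T_1$ by (\ref{det}). The situation is symmetric for $\T_2$, so $\Pi'$ fixes a point $x$ of $\T$.

We may assume that $\iota$ does not fix $x$. Indeed, if it does, add to $x$ a nonzero $\gamma_1$-invariant element of $V_1\otimes\Q/\Z$, which exists by (\ref{det}). Replacing $\psi$ by a multiple, we may also assume $\psi(x)=0$.

\smallskip
{\it Step 3: a group scheme.} Choose $m$ such that the monodromy becomes unipotent on the cover $\widehat B\to\widetilde B$ obtained by extracting $m$-th roots of $s_1$ and $s_2$. On $\widehat B$, the family $A$ extends uniquely to a semiabelian scheme $\widehat A$ \cite[V.6.7]{FC}. Let $\widetilde A$ be the scheme of $\mu_m^2$-invariants in its Weil restriction to $\widetilde B$. It is a smooth quasiprojective group scheme extending $A$, whose Lie algebra is the invariant part of that of $\widehat A$ \cite{Ed}. The group $W_p$ acts on it.

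The extendable form $\sigma_A$ is regular on $\widetilde A$. Let $\nu\geq0$ be the order of the translation invariant form $\sigma_A^5$ along $s_i=0$. A generator of $\det{\rm Lie}\,\widetilde A$ is $s_i^\kappa$ times a generator of $\det{\rm Lie}\,\widehat A$. Here $0\leq\kappa<1$: the monodromy is trivial outside $V_i$, so $\mu_m$ has at most one nontrivial eigenvalue on the Lie algebra of the special fiber. The exponent $a$ of this divisor is $\nu+1-\kappa$. As $\widetilde B\to Z$ is unramified along it, (\ref{expo}) gives $\nu=0$. Thus $\sigma_A$ is symplectic on $\widetilde A$.

\smallskip
{\it Step 4: the contradiction.} Let $\widetilde N$ be the normalization of $\widetilde A$ in the function field of $M\times_Z\widetilde B$, by means of $\psi$. As $x$ is fixed by $\gamma_1^p$ and $\gamma_2^p$, it defines a point $\bar x\in\widetilde N$, above the origin of $\widetilde A_{\tilde b}$, at which $\widetilde N\to\widetilde A$ is \'etale. By Step 2, the stabilizer of $\bar x$ in $W_p$ is exactly the rotation subgroup $\mu_p$. It acts symplectically, with weights $(1,-1)$ on the base. So the germ of $\widetilde N/W_p$ at the image of $\bar x$ is
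$$\C^4/\mu_p\times\C^6,\qquad\hbox{with weights }(1,-1,-1,1).$$
A Zariski neighborhood of this point is $\Q$-factorial, terminal, symplectic and singular, and it is birational to $N$ over $\widetilde B/W_p$. This contradicts Lemma \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (ii)$\Rightarrow$(i) is Proposition \ref{twist}(2). Assume (i). By Proposition \ref{degree}, $Z=B/G$.

Suppose $G\neq1$. As $Z$ is smooth and simply connected, $G$ contains an Eckardt involution $\iota:v\mapsto-v$. The hyperplane $\{v=0\}$ is a point of $B$ fixed by $\iota$. Since $Z$ is smooth, the stabilizer of this point is generated by Eckardt involutions whose mirrors contain it. Their lifts to reflections of $\C^6$ fix both $v$ and $F_X$. So some scalar multiple of the reflection $\iota$ fixes both $v$ and $F_X$. The scalar must be $-1$ and a cube root of unity, which is absurd.

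Hence $G=1$, $Z=B$, and $A$ is the restriction of $\J_U$. By Lemma \ref{fixed}, $\T$ extends to $U$, and its class vanishes on the small loops around $B\setminus U$. By Proposition \ref{twist}(1), this class is some $\bar c_\alpha$, which proves (ii). Finally, $M$ is birational to the manifold of Proposition \ref{twist}(2), hence of OG10 type \cite{Hu}.
\end{proof}

\end{document}
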